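\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathdots}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ls}{\log^\star}

\title{Random Power Towers with Unbounded Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the classification of the i.i.d.\ positive sequences $(A_n)$ for which the power tower $T=A_1^{A_2^{\iddots}}$ converges. Dalthorp settled every case but the one in which the support of $A_1$ has infimum $1$ and is unbounded. We prove that whenever $A_1\ge1$ and $P(A_1>e^{1/e})>0$, the tower converges almost surely if
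\[
N=\inf\{n\ge1:\ \log A_n\le 1/(e\star(n+\ls A_0))\}
\]
has finite mean, and diverges almost surely otherwise. Here $\star$ denotes tetration and $\ls$ the iterated logarithm. We also find the tail of $\ls T$ up to constant factors. Dalthorp conjectured that his criterion for bounded bases remains valid when $\ee\ls A_1<\infty$. We show that this is false, and that the weakest condition on the upper tail which works is an exponential moment for $\ls A_1$.

We then address his question about rates. For a convergent tower with nonconstant bases, the Kolmogorov distance to the limit decays exponentially unless $A_1>1$ almost surely and $P(A_1>e^{1/e})>0$. In that case the decay is never exponential, and for bounded bases it has the exact order $\ee(N-n)^+$. Along almost every sample path, however, the error is $\prod_{k\le n+1}\log A_k$ up to a factor smaller than any iterated logarithm of the reciprocal of this product.
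\end{abstract}

\section{Introduction and Main Result}

\subsection{Background}
Let $A_1,A_2,\dots$ be i.i.d.\ positive random variables, and let $a$ and $b$ be the infimum and supremum of their support. This paper concerns the almost sure behavior of the towers
\[
T_1=A_1,\qquad T_2=A_1^{A_2},\qquad T_3=A_1^{A_2^{A_3}},\qquad\dots
\]
We decide convergence for the one class of distributions where it was unknown, and then study its speed.

For a constant base $c$, Euler \cite{Euler} found that the tower converges exactly when $e^{-e}\le c\le e^{1/e}$. Barrow \cite{Barrow} showed that the bases may vary freely within this interval. Baker and Rippon \cite{BR} treated alternating bases, and Bachman \cite{Bachman} gave essentially optimal tests for bases that approach the interval from outside. A recent paper of Thornton \cite{Thornton} uses deterministic towers as distribution functions, which is a different problem from ours.

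Random towers were introduced by Dalthorp \cite{Dalthorp}, whose theorem is, as far as we know, the best available. He proved almost sure convergence when $1\le a\le b\le e^{1/e}$ and when $a<1<b\le\infty$. For $b\le 1$ he showed that the answer depends only on $a$ and $b$, and computed the boundary between convergence and oscillation. For $a\ge1$ and $e^{1/e}<b<\infty$ he proved that $T_n$ converges almost surely if and only if
\begin{equation}\label{eq:old}
\ee\left[\inf\{n\ge1: A_n\le e^{1/(e\star n)}\}\right]<\infty,
\end{equation}
where $e\star n$ is a tower of $n$ copies of $e$. Truncation shows that \eqref{eq:old} is still necessary when $b=\infty$, so the case left open is $a=1$, $b=\infty$. In \cite[Section 4]{Dalthorp} he suggested that this case calls for a comparison between the mass near $1$ and the mass near infinity, and conjectured that \eqref{eq:old} remains sufficient if the iterated logarithm of $A_1$ is integrable. He also asked whether convergence can be slower than exponential, and which rates occur.

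The contraction theory of iterated random functions \cite{DF} does not apply directly, because $x\mapsto c^x$ pushes every point to infinity when $c>e^{1/e}$. A closer relative is the random exchange process. Written as a series, the left side of \eqref{eq:old} has the form of the Kesten--Kellerer recurrence criterion for that process; see the appendix of \cite{Lamperti} and the account by Zerner \cite{Zerner}. As in that setting, we will compare a recursion with a maximum of contributions, one from each index.

\subsection{Notation}
We add to the sequence one more independent copy $A_0$, which is not part of the tower. Partial towers are defined by
\[
T_{n+1,n}=1,\qquad T_{k,n}=A_k^{T_{k+1,n}}\quad(1\le k\le n),
\]
so that $T_n=T_{1,n}$. We write $T=\lim T_n$ when the limit exists, and ``converges'' always refers to a finite limit. If $a\ge1$, then $T_{k,n}$ is nondecreasing in $n$ and in each base. In that case $X_k=\lim_n T_{k,n}\in[A_k,\infty]$ exists, has the law of $T=X_1$, and is independent of $A_1,\dots,A_{k-1}$.

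As in \cite{Dalthorp}, $c\star0=1$ and $c\star(j+1)=c^{c\star j}$. We abbreviate $e_j=e\star j$ and put $\ls x=\min\{j\ge0:e_j\ge x\}$. The inequalities $2t\le e^t$ and $t^2\le e^t$ for $t\ge0$ give
\[
2e_j\le e_{j+1},\qquad e_j^2\le e_{j+1},
\]
which we use without comment. Let
\[
L_n=\log A_n,\qquad H_n=\ls A_n,\qquad H=H_0.
\]
The distribution near $1$ is described by
\[
q_j=P(L_1\le 1/e_j),\qquad p_j=1-q_j\qquad(j\ge1),
\]
and by the following quantities, defined for integers $n,h\ge0$:
\[
u_n(h)=\prod_{j=1}^n p_{h+j},\qquad \tau(h)=\sum_{n=0}^\infty u_n(h).
\]
Since $p_j$ is nondecreasing, $u_n(h)$ and $\tau(h)$ are nondecreasing in $h$. Condition \eqref{eq:old} says that $\tau(0)<\infty$. Finally, $f\asymp g$ means that $f/g$ lies between two positive constants, which may depend on the law of $A_1$.

\subsection{The main theorem}
Our criterion starts the thresholds in \eqref{eq:old} at a random height. Let
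\[
N=\inf\left\{n\ge1:\ A_n\le e^{1/(e\star(n+\ls A_0))}\right\}.
\]
Then $P(N>n\mid A_0)=u_n(H)$, and so $\ee N=\ee\,\tau(H)$.

\begin{theorem}\label{th:main}
Suppose that $a\ge1$ and $e^{1/e}<b\le\infty$.
\begin{enumerate}
\item If $\ee N<\infty$, then $T_n$ converges almost surely.
\item If $\ee N=\infty$, then $T_n\to\infty$ almost surely.
\item If $\ee N<\infty$, then, over the integers $x\ge0$,
\[
P(T>e\star x)\asymp\ee\min\{N,(N+\ls A_0-x)^+\}.
\]
\end{enumerate}
\end{theorem}

No moment or regularity assumption is made. Together with the results recalled above, the theorem decides convergence for every distribution on $(0,\infty)$. For bounded bases, $\ee N<\infty$ is equivalent to \eqref{eq:old} by \eqref{eq:shift} below, so the earlier criterion is a special case; we do not use it in the proof. In the next two corollaries we keep the hypotheses $a\ge1$ and $e^{1/e}<b\le\infty$.

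\begin{corollary}[Convergence conditions]\label{cor:conv}
Each of the following implies that $T_n$ converges almost surely:
\begin{enumerate}
\item \eqref{eq:old} holds and $\ee\, e^{\epsilon\ls A_1}<\infty$ for some $\epsilon>0$;
\item $\liminf_j jq_j>1$ and $\ee\ls A_1<\infty$;
\item $\liminf_j j^\alpha q_j>0$ and $\ee(\ls A_1)^\alpha<\infty$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{corollary}

Under a regularity condition near $1$, the comparison between the two ends of the distribution becomes a single integral, reminiscent of the Goldie--Maller test for perpetuities \cite{GM}.

\begin{corollary}[Integral test]\label{cor:int}
Let $F$ be the distribution function of $A_1$ and, with $1/0=\infty$, let
\[
\mathcal I=\int_{[1,\infty)}\frac{dF(x)}{F(1+1/x)}.
\]
If $\mathcal I=\infty$, then $T_n\to\infty$ almost surely. If $\liminf_j jq_j>1$ and $\inf_{j\ge h\ge1}jq_j/(hq_h)>0$, then $T_n$ converges almost surely if and only if $\mathcal I<\infty$. In particular, if $q_j\asymp j^{-\alpha}$ with $0<\alpha<1$, then convergence is equivalent to $\ee(\ls A_1)^\alpha<\infty$.
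\end{corollary}

The second condition of Corollary \ref{cor:conv} confirms Dalthorp's conjecture when $\liminf jq_j>1$. In general the conjecture fails. Indeed, every upper tail not covered by the first condition produces a counterexample to the sufficiency of \eqref{eq:old}.

\begin{corollary}[Sharpness of the exponential moment]\label{cor:sharp}
Let $\mu$ be a probability measure on $(e^{1/e},\infty)$ with $\int e^{\epsilon\ls x}\,d\mu(x)=\infty$ for every $\epsilon>0$. There is a probability measure $\nu$ on $(1,e^{1/e}]$ such that, when $A_1$ has law $(\mu+\nu)/2$, condition \eqref{eq:old} holds and yet $T_n\to\infty$ almost surely. In particular, \eqref{eq:old} does not imply convergence even if $\ls A_1$ has finite moments of all orders.
\end{corollary}

The measure $\nu$ that we construct is irregular, but the conjecture already fails for regularly varying $q_j$.

\begin{example}\label{ex:counter}
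Let $w(n)=(n+2)\log^2(n+2)$ and $p_j=w(j-1)/w(j)$. Since $\log w$ is increasing and concave, $p_j$ increases to $1$. Give $A_1$ mass $p_{j+1}-p_j$ at $e^{1/e_j}$ for each $j\ge1$. Spread the remaining mass $p_1$ over the points $e_h$, $h\ge2$, in proportion to $h^{-2}(\log h)^{-\lambda}$. The products $u_n(h)$ telescope, and
\[
\tau(h)=w(h)\sum_{n\ge h}\frac1{w(n)}\sim h\log h .
\]
Thus \eqref{eq:old} holds for every $\lambda$, and $\ee\ls A_1<\infty$ when $\lambda>1$. By Theorem \ref{th:main}, the tower converges if and only if $\lambda>2$.
\end{example}

\begin{remark}
The unbounded example in \cite[Section 4]{Dalthorp} is stated there to converge, but it diverges. In that example $q_j$ decays geometrically, so $\prod_jp_j>0$ and $\ee N=\infty$. The same conclusion follows by applying the bounded criterion of \cite{Dalthorp} to $\min(A_n,e)$. The argument given for the example in effect bounds an expectation $\ee[Y;Y\ge t]$ from above by $P(Y\ge t)\,\ee Y$, and this inequality goes the other way.
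\end{remark}

\section{Proof of Theorem \ref{th:main}}
Throughout this section $a\ge1$ and $b>e^{1/e}$, so $p_1>0$. The idea is to evaluate a tower from the top down and watch $\ls$ of the result. An ordinary base raises this height by one, a huge base replaces it by its own height, and a base close enough to $1$ resets it. So each index $m$ starts a contribution of height about $H_m$, which grows by one per step until it is reset. The mean number of contributions that reach the bottom is comparable to $\ee N$.

This picture is accurate only up to bounded errors in height, and we first check that such errors cost constant factors. For integers $c\ge0$ we have $p_1^c\,u_n(h+c)\le u_c(h)u_n(h+c)=u_{n+c}(h)\le u_n(h)$. Hence
\begin{equation}\label{eq:shift}
u_n(h)\le u_n(h+c)\le p_1^{-c}u_n(h).
\end{equation}
For $x\in\zz$ define
\[
\Psi(x)=\sum_{n\ge0}\ee[u_n(H);\,H+n\ge x]=\ee\,\#\{0\le n<N: H+n\ge x\}.
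\]
This is the right side in part 3 of the theorem, and $\Psi(0)=\ee N$. Since $u_{n+1}(h)\ge p_1u_n(h)$, shifting the index of summation gives
\begin{equation}\label{eq:psi}
\Psi(x+1)\ge p_1\Psi(x).
\end{equation}

\subsection{Finiteness of $\ee N$ implies convergence}
Errors of one unit per step would accumulate, so we measure height by $\ell(x)=\ls(x^2)$, which obeys exact inequalities. For $x,y\ge1$ and integers $h\ge0$,
\begin{align}
&\ls x\le\ell(x)\le\ls x+1,\label{eq:l1}\\
&\ell(y^x)\le\max\{\ell(x),\ell(y)\}+1,\label{eq:l2}\\
&\ell(y^x)\le2\quad\text{if }\ell(x)\le h\text{ and }\log y\le1/e_h.\label{eq:l3}
\end{align}
The first holds because $x\le x^2\le e^x$. For the second, if $x^2,y^2\le e_h$, then $\log(y^{2x})=2x\log y\le xy\le e_h$. In the third, $x\le e_h$, so $y^{2x}\le e^2\le e_2$.

The next lemma is deterministic. It says that a single index accounts for the size of any finite tower.

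\begin{lemma}\label{lem:witness}
For all $1\le k\le n$ there is an $m\in\{k,\dots,n\}$ such that
\[
\ell(T_{k,n})\le H_m+2+m-k\qquad\text{and}\qquad L_j>1/e_{H_m+1+m-j}\quad\text{for all }k\le j<m.
\]
\end{lemma}
\begin{proof}
We use downward induction on $k$. For $k=n$, take $m=n$ and apply \eqref{eq:l1}. Suppose that $m$ works for $k+1$, and put $h=H_m+1+m-k$, so that $\ell(T_{k+1,n})\le h$.

If $L_k\le1/e_h$, then $\ell(T_{k,n})\le2$ by \eqref{eq:l3}. If $\ell(A_k)>h$, then $\ell(T_{k,n})\le\ell(A_k)+1\le H_k+2$ by \eqref{eq:l2} and \eqref{eq:l1}. In both cases the index $k$ itself works. Otherwise $L_k>1/e_h$, and $\ell(T_{k,n})\le h+1$ by \eqref{eq:l2}, so $m$ still works.
\end{proof}

For an integer $c\ge0$, call an index $m\ge1$ a \emph{$c$-survivor} if
\[
L_j>1/e_{H_m+c+m-j}\qquad\text{for all }1\le j<m.
\]
By independence and \eqref{eq:shift},
\begin{equation}\label{eq:surv}
P(m\text{ is a $c$-survivor}\mid A_m)=u_{m-1}(H_m+c)\le p_1^{-c}u_{m-1}(H_m).
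\end{equation}
The expected number of $c$-survivors is therefore at most $p_1^{-c}\,\ee N$. If $\ee N<\infty$, it follows that
\begin{equation}\label{eq:W}
W_c=\sup\{H_m+m+1: m\text{ is a $c$-survivor}\}<\infty\quad\text{almost surely.}
\end{equation}
Lemma \ref{lem:witness} with $k=1$ gives $\ell(T_n)\le W_1$ for every $n$. So the nondecreasing sequence $T_n$ is almost surely bounded, which proves part 1.

\subsection{Convergence implies finiteness of $\ee N$}\label{sec:lower}
We assume only that $P(T<\infty)>0$, and deduce that $\ee N<\infty$. This will prove part 2. As in the proof of Kac's lemma \cite{Kac}, we decompose according to the first visit of the stationary sequence $(X_k)$ to a bounded set. To keep the tower large before that visit we use the implication
\begin{equation}\label{eq:grow}
x\ge e_{h+1}^2\ \text{ and }\ \log y>1/e_h\quad\Longrightarrow\quad y^x\ge e_{h+2}^2,
\end{equation}
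which holds because $x\log y\ge e_{h+1}^2/e_h\ge2e_{h+1}$. It is a variant of a device from \cite{Dalthorp}, where cubes are used in place of squares.

Choose an integer $d\ge0$ such that $\Lambda=e_{d+2}^2$ satisfies $P(T<\Lambda)>0$. Choose $\beta>e^{1/e}$ with $\theta=P(A_1\ge\beta)>0$. By Euler's theorem there is an $s\ge1$ with $\beta\star s\ge\Lambda$. Put $g(h)=\max\{h-4,d\}$. For $m\ge1$, let $G_m$ be the event that
\begin{enumerate}
\item[(i)] $L_j>1/e_{g(H_m)+m-j}$ for all $1\le j<m$;
\item[(ii)] $A_m,\dots,A_{m+s-1}\ge\beta$;
\item[(iii)] $X_{m+s}<\Lambda$.
\end{enumerate}

\begin{lemma}\label{lem:G}
No outcome belongs to more than $s$ of the events $G_m$, and $T>e_{g(H_m)+m+1}$ on $G_m$. Moreover, with $\delta=\theta^sp_1^4P(T<\Lambda)>0$, we have for all $m\ge1$ and $x\in\zz$
\begin{equation}\label{eq:G}
P(G_m,\ H_m+m-1\ge x)\ge\delta\,\ee[u_{m-1}(H);\,H+m-1\ge x].
\end{equation}
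\end{lemma}
\begin{proof}
Suppose that $G_m$ occurs, and write $g=g(H_m)$ and $n=m+s-1$. We first show that $T_{m,n}\ge e_{g+2}^2$. If $g=d$, this follows from (ii) and the choice of $s$. Otherwise $H_m=g+4$, and $T_{m,n}\ge A_m>e_{g+3}\ge e_{g+2}^2$. Now (i) and \eqref{eq:grow} give, by downward induction,
\[
X_k\ge T_{k,n}\ge e_{g+2+m-k}^2\ge\Lambda\qquad(1\le k\le m).
\]
Taking $k=1$ gives the bound on $T$. In view of (iii), the first index $k$ with $X_k<\Lambda$ lies in $\{m+1,\dots,m+s\}$. For a given outcome this can hold for at most $s$ values of $m$.

By independence, \eqref{eq:shift} and the inequality $g(h)+4\ge h$,
\begin{align*}
P(G_m\mid A_m)&=\theta^{s-1}P(T<\Lambda)\,\mathbf 1_{\{A_m\ge\beta\}}\,u_{m-1}(g(H_m))\\
&\ge\theta^{s-1}p_1^4P(T<\Lambda)\,\mathbf 1_{\{A_m\ge\beta\}}\,u_{m-1}(H_m).
\end{align*}
Both $\mathbf 1_{\{A_m\ge\beta\}}$ and $u_{m-1}(H_m)\mathbf 1_{\{H_m+m-1\ge x\}}$ are bounded nondecreasing functions of $A_m$, so their covariance is nonnegative. This yields \eqref{eq:G}.
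\end{proof}

Summing \eqref{eq:G} over $m$ with $x=0$, we obtain $\delta\,\ee N\le\sum_mP(G_m)\le s$. This proves part 2.

\subsection{The tail of $T$}
Let $\ee N<\infty$ and let $x\ge0$ be an integer. If $T>e_x$, then $\ell(T_n)\ge x+1$ for some $n$. By Lemma \ref{lem:witness}, some $1$-survivor $m$ then has $H_m+m-1\ge x-1$. A union bound, \eqref{eq:surv} and \eqref{eq:psi} give
\[
P(T>e_x)\le p_1^{-1}\Psi(x-1)\le p_1^{-2}\Psi(x).
\]
In the other direction, if $G_m$ occurs and $H_m+m-1\ge x+2$, then $g(H_m)+m+1\ge x$, and so $T>e_x$. Lemma \ref{lem:G} and \eqref{eq:psi} give
\[
sP(T>e_x)\ge\delta\Psi(x+2)\ge\delta p_1^2\Psi(x).
\]
This proves part 3 and completes the proof of Theorem \ref{th:main}.\qed

\subsection{Proof of Corollaries}
We need three estimates for $\tau$. From $u_n(h)\ge p_{h+1}^n$ and $u_{h+n}(0)=u_h(0)u_n(h)$ we get
\begin{equation}\label{eq:tau}
\frac1{q_{h+1}}\le\tau(h)\le\frac{\tau(0)}{u_h(0)}.
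\end{equation}
Next, let $\gamma_h=\inf_{j>h}jq_j$. Then
\[
u_n(h)\le\exp\Big(-\gamma_h\sum_{j=h+1}^{h+n}\frac1j\Big)\le\Big(\frac{h+1}{h+n+1}\Big)^{\gamma_h}.
\]
When $\gamma_h>1$, comparison with an integral gives $\tau(h)\le1+(h+1)/(\gamma_h-1)$. Consequently, if $\liminf jq_j>1$, there is a constant $C$ such that
\begin{equation}\label{eq:tau2}
\tau(h)\le1+Ch/\gamma_h\qquad\text{for all large }h.
\end{equation}
By monotonicity, $\tau(h)$ is then finite for every $h$.

\begin{proof}[Proof of Corollary \ref{cor:conv}]
Consider the first condition. If $P(A_1=1)>0$, then $\tau\le1/P(A_1=1)$. Otherwise $p_j\to1$, so $u_h(0)=e^{-o(h)}$, and $\tau(h)\le e^{o(h)}$ by \eqref{eq:tau}. Under the second and third conditions, \eqref{eq:tau2} gives $\tau(h)=O(h)$ and $\tau(h)=O(h^\alpha)$ respectively. In every case $\ee\,\tau(H)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
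Let $x\ge1$ and $h=\ls x$. Since $1/(2x)\le\log(1+1/x)\le1/x$, we have
\begin{equation}\label{eq:F}
F(1+1/x)\ge q_{h+1},\qquad\text{and}\qquad F(1+1/x)\le q_{h-1}\ \text{ if }h\ge2.
\end{equation}
The first inequality and \eqref{eq:tau} give $\mathcal I\le\ee N$, which proves the first claim. Under the additional hypotheses, $\gamma_h$ is at least a constant multiple of $(h-1)q_{h-1}$. So \eqref{eq:tau2} gives $\tau(h)=O(1/q_{h-1})$, and by \eqref{eq:F}, $\mathcal I<\infty$ implies $\ee N<\infty$. If $q_j\asymp j^{-\alpha}$, these hypotheses hold, and \eqref{eq:F} shows that $F(1+1/x)\asymp(\ls x)^{-\alpha}$ for $x>e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $r(h)=\frac12\mu\{x:\ls x\ge h\}$. This sequence is positive and nonincreasing, it tends to $0$, and the hypothesis gives $\limsup_h r(h)^{1/h}=1$. We can therefore choose $0=h_0<h_1<h_2<\cdots$ recursively so that
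\[
(1-r(h_{i-1}))^{h_i}\le2^{-i}r(h_i)\qquad(i\ge1).
\]
Set $q_j=r(h_i)$ for $h_i<j\le h_{i+1}$. Then $q_1=\frac12$, and $q_j$ is nonincreasing with limit $0$. Let $\nu$ have mass $2(q_j-q_{j+1})$ at $e^{1/e_j}$ for each $j\ge1$. The law $(\mu+\nu)/2$ then has the prescribed values $q_j$.

For $i\ge1$ we have $u_{h_i}(0)\le(1-r(h_{i-1}))^{h_i}$. For $h_i\le n<h_{i+1}$ we have $u_n(0)=u_{h_i}(0)(1-r(h_i))^{n-h_i}$. Thus
\[
\tau(0)\le\sum_{i\ge0}\frac{u_{h_i}(0)}{r(h_i)}\le2+\sum_{i\ge1}2^{-i}=3,
\]
and \eqref{eq:old} holds. On the other hand, $\tau(h_i)\ge1/r(h_i)$ by \eqref{eq:tau}, so $\ee[\tau(H);H\ge h_i]\ge1$ for every $i$. Since $h_i\to\infty$, the variable $\tau(H)$ is not integrable, and Theorem \ref{th:main} gives divergence. For the last assertion, let $\mu$ have mass proportional to $e^{-\sqrt h}$ at $e_h$ for $h\ge1$.
\end{proof}

\section{The Rate Question}
How quickly does a convergent tower approach its limit? We give one answer for distributions and another for sample paths. Call the law of $A_1$ \emph{explosive} if $A_1>1$ almost surely and $b>e^{1/e}$. The name refers to the runs of large bases; by Theorem \ref{th:main}, such a tower still converges when $\ee N<\infty$, and this forces $a=1$. Put
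\[
K_n=\sup_y|P(T_n\le y)-P(T\le y)|,\qquad R_n=\ee(N-n)^+=\sum_{m\ge n}\ee\,u_m(H).
\]

\begin{theorem}\label{th:law}
Let $A_1$ have any nonconstant law on $(0,\infty)$ for which $T_n$ converges almost surely.
\begin{enumerate}
\item If the law is not explosive, then $K_n\le C\rho^n$ for some $C<\infty$ and $\rho<1$.
\item If the law is explosive, then $K_n^{1/n}\to1$. If also $\ee\ls A_1<\infty$, then $\inf_nK_n/R_n>0$.
\item If the law is explosive and $b<\infty$, then $K_n\asymp R_n\asymp\sum_{m\ge n}p_1p_2\cdots p_m$.
\end{enumerate}
\end{theorem}

\begin{example}
Every nondecreasing sequence $(p_j)$ in $(0,1)$ with limit $1$ comes from a bounded explosive law: put mass $p_1$ at $e$ and mass $p_{j+1}-p_j$ at $e^{1/e_j}$. So, up to constant factors, the rates in part 3 are exactly the tails $\sum_{m\ge n}w_m$ of the positive, summable, log-convex sequences with $w_{m+1}/w_m\to1$. For any $\alpha>0$, the choice $w_m=(m+1)^{-1-\alpha}$ gives $K_n\asymp n^{-\alpha}$, and $w_m=(m+2)^{-1}\log^{-1-\alpha}(m+2)$ gives $K_n\asymp\log^{-\alpha}(n+2)$.
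\end{example}

These slow rates are caused by rare outcomes. Along almost every path, the same towers eventually converge faster than the reciprocal of any fixed iterate of the exponential function. We write $\log^{(i)}$ for the $i$-fold iterate of $\log$.

\begin{theorem}\label{th:path}
Suppose that the law of $A_1$ is explosive and $\ee N<\infty$. Let
\[
\Pi_n=\prod_{k=1}^{n+1}\log A_k,\qquad M_n=\max_{1\le k\le n+1}\ls\Big(\frac1{\log A_k}\Big).
\]
Almost surely, $M_n/\log n\to\infty$, and for each fixed $i\ge1$ and all sufficiently large $n$,
\[
\Pi_n\le T-T_n\le\Pi_n\log^{(i)}(1/\Pi_n)\qquad\text{and}\qquad\frac1{e\star(M_n+1)}\le T-T_n\le\frac1{e\star(M_n-3)}.
\]
\end{theorem}

For Theorem \ref{th:law} we need two lemmas. The first verifies the splitting condition of Dubins and Freedman \cite{DubF}, and part 1 then follows by their argument. For $c\ne1$, extend $f_c(x)=c^x$ continuously to $[0,\infty]$.

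\begin{lemma}\label{lem:split}
Suppose that the law in Theorem \ref{th:law} is not explosive and has no atom at $1$. Let $J=[0,1]$ if $b\le1$, let $J=[1,e]$ if $a\ge1$, and let $J=[0,\infty]$ if $a<1<b$. Put $I_n=f_{A_1}\circ\cdots\circ f_{A_n}(J)$. Then the $I_n$ are nested compact intervals, and there are $k$ and $z$ such that both $P(I_k\subset[0,z))$ and $P(I_k\subset(z,\infty])$ are positive.
\end{lemma}
\begin{proof}
If $a\ge1$, then $b\le e^{1/e}$, because the law is not explosive. In all three cases $f_{A_1}$ almost surely maps $J$ continuously into itself, which gives the first claim.

If $b\le1$, the endpoints of $I_n$ are $T_{n-1}$ and $T_n$, so $I_n$ shrinks to $\{T\}$. The limit $T$ is not constant: $T\equiv t$ would give $A_1^t\equiv t$, hence $t>0$ and $A_1\equiv t^{1/t}$. Take $z$ with $P(T<z)>0$ and $P(T>z)>0$, and then take $k$ large.

In the other two cases it suffices to find two strings of $k$ bases, taken from the support and different from $0$ and $1$, that map $J$ onto disjoint intervals. Indeed, the endpoints of these intervals depend continuously on the bases. If $a\ge1$, take distinct $c,c'\in(1,e^{1/e}]$ in the support. Since $x^{1/x}$ is strictly increasing on $[1,e]$, the increasing maps $f_c$ and $f_{c'}$ each have exactly one fixed point in $J$, and these points differ. Their iterates shrink $J$ to the respective fixed points, so long constant strings work. If $a<1<b$, take $0<c<1<c'<\infty$ in the support. Then $f_c\circ f_c\circ f_c(J)\subset[0,1]$, while $f_{c'}\circ f_c\circ f_c(J)=[(c')^c,c']\subset(1,\infty)$.
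\end{proof}

The second lemma couples two chains until their order is reversed, rather than until they meet. This is a known technique for monotone Markov chains; see for instance \cite{KS}.

\begin{lemma}\label{lem:couple}
Suppose that $a\ge1$, that $T<\infty$ almost surely, and that $P(A_1\le\gamma)<\frac12$. Then $K_n\le P(X_1,\dots,X_n>\gamma)$.
\end{lemma}
\begin{proof}
Let $F^{-1}$ be the quantile function of $A_1$, let $U_k$ be i.i.d.\ uniform on $(0,1)$, and set $B_k=F^{-1}(U_k)$ and $B_k'=F^{-1}(1-U_k)$. Then $B_k\le\gamma$ implies $B_k'>\gamma$. Let $Z_0$ have the law of $T$ and be independent of $(U_k)$. Put $Z_k=B_k^{Z_{k-1}}$ and $\sigma=\inf\{k\ge1:Z_k\le\gamma\}$. The vector $(Z_n,\dots,Z_1)$ has the law of $(X_1,\dots,X_n)$.

Let $B_k''=B_k'$ for $k\le\sigma$ and $B_k''=B_k$ for $k>\sigma$. The event $\{k\le\sigma\}$ is determined by $Z_0,U_1,\dots,U_{k-1}$, so the $B_k''$ are i.i.d.\ with the law of $A_1$. Hence, if $Z_0'=1$ and $Z_k'=(B_k'')^{Z_{k-1}'}$, then $Z_n'$ has the law of $T_n$.

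When $\sigma<\infty$ we have $B_\sigma\le Z_\sigma\le\gamma$, and therefore $Z_\sigma\le\gamma<B_\sigma'\le Z_\sigma'$. Afterwards both chains are moved by the same nondecreasing maps, so $Z_n\le Z_n'$ on $\{\sigma\le n\}$. It follows that $0\le P(T>y)-P(T_n>y)\le P(\sigma>n)$ for every $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:law}]
\emph{Part 1.} If one of $A_1,\dots,A_n$ equals $1$, then $T_n=T$. This settles laws with an atom at $1$. Otherwise Lemma \ref{lem:split} gives $k$ and $\eta>0$ with $P(y\in I_k)\le1-\eta$ for all $y$. Condition on $A_1,\dots,A_{jk}$ and suppose that $y\in I_{jk}$. The maps are injective, so $y$ has a unique preimage in $J$ under their composition. Moreover $y\in I_{(j+1)k}$ only if this preimage lies in an independent copy of $I_k$. By induction, $P(y\in I_{jk})\le(1-\eta)^j$. Both $T_n$ and $T$ lie in $I_n$, so they are on the same side of any $y\notin I_n$. Thus $K_n\le(1-\eta)^{\lfloor n/k\rfloor}$.

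\emph{Part 2.} Here $\ee N<\infty$ and $p_j\to1$. Since $u_{m+1}(H)\ge p_{n+1}u_m(H)$ for $m\ge n$, we have $R_{n+1}\ge p_{n+1}R_n$. In particular $R_n^{1/n}\to1$.

Choose an integer $t\ge0$ with $P(H>t)\le p_1/2$. Let $V_n$ be the event that $H_k\le t+n-k$ for all $1\le k\le n$, and put $y=e_{t+n+1}$. On $V_n$, Lemma \ref{lem:witness} gives $T_n\le y$. On the event $G_m$ of Section \ref{sec:lower}, with $m>n+t$, Lemma \ref{lem:G} gives $T>y$. Given $G_m$ and $A_m$, the variables $A_1,\dots,A_n$ are independent, and each is conditioned on an event of probability at least $p_1$. Therefore
\[
P(V_n\mid G_m)\ge\omega_n:=\prod_{j=0}^{n-1}\Big(1-\frac{P(H>t+j)}{p_1}\Big).
\]
Using $T_n\le T$ and Lemma \ref{lem:G} with $x=0$, we find
\[
K_n\ge P(T_n\le y<T)\ge\frac1s\sum_{m>n+t}P(G_m\cap V_n)\ge\frac\delta s\,\omega_nR_{n+t}\ge\frac{\delta p_1^t}{s}\,\omega_nR_n.
\]
The factors of $\omega_n$ are at least $\frac12$ and tend to $1$, so $\omega_n^{1/n}\to1$. If $\ee H<\infty$, then $\inf_n\omega_n>0$. Both claims follow.

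\emph{Part 3.} Since $H$ is bounded, \eqref{eq:shift} gives $R_n\asymp\sum_{m\ge n}u_m(0)$, and part 2 gives the lower bound on $K_n$. For the upper bound, choose $\gamma>1$ with $P(A_1\le\gamma)<\frac12$, and let $\kappa=\inf\{k\ge1:X_k\le\gamma\}$. Since $a=1$ and $T=A_1^{X_2}$, with $X_2$ finite and independent of $A_1$, we have $P(T\le\gamma)>0$. The sequence $(X_k)$ is stationary and ergodic, so $\kappa<\infty$ almost surely.

Fix an integer $c\ge\max\{\ell(b),\ell(\gamma)\}$ with $e_c\ge1/\log\gamma$. On $\{\kappa=m\}$, repeated use of \eqref{eq:l2} gives $\ell(X_k)\le c+m-k$ for $k\le m$. For $k<m$, the inequality $X_k>\gamma$ then forces
\[
L_k>\frac{\log\gamma}{X_{k+1}}\ge\frac1{e_c\,e_{c+m-k-1}}\ge\frac1{e_{c+m-k}}.
\]
Hence $P(\kappa=m)\le u_{m-1}(c)\le p_1^{-c}u_{m-1}(0)$. By Lemma \ref{lem:couple}, $K_n\le P(\kappa>n)\le p_1^{-c}\sum_{m\ge n}u_m(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:path}]
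The plan is to express the error as a product of derivatives, and to show that the smallest $L_k$ outweighs all the large factors. Write $D_k=\ls(1/L_k)$, and note that $D_k<h$ implies $L_k>1/e_h$.

We begin with the growth of $M_n$. Since $p_j\to1$ and $\tau(0)<\infty$, \eqref{eq:tau} gives $q_h\ge e^{-o(h)}$. For fixed $C>0$ and $h=\lceil C\log n\rceil$,
\[
P(M_n<h)\le p_h^n\le\exp(-nq_h)\le\exp(-n^{1-o(1)}).
\]
By the Borel--Cantelli lemma, $M_n/\log n\to\infty$ almost surely.

Next we claim that, almost surely, for each integer $c\ge0$ and all large $n$,
\begin{equation}\label{eq:small}
X_k\le e_{M_n-c}\qquad(1\le k\le n+2).
\end{equation}
Take $k\le n+2$ and $n'\ge k$. Let $m$ be the index that Lemma \ref{lem:witness} provides for $T_{k,n'}$, and put $h=H_m+2+m-k$. Suppose that $h>M_n-c$. Then for every $1\le j<k$,
\[
D_j\le M_n<h+c\le H_m+(c+1)+m-j.
\]
Together with the inequalities of Lemma \ref{lem:witness} for $k\le j<m$, this shows that $m$ is a $(c+1)$-survivor, and so $h\le W_{c+1}$. In all cases, then, $\ell(T_{k,n'})\le\max\{W_{c+1},M_n-c\}$. Since $W_{c+1}<\infty$ by \eqref{eq:W} and $M_n\to\infty$, letting $n'\to\infty$ proves \eqref{eq:small}.

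Now put $T_{n+2,n}=0$ and $\Delta_k=X_k-T_{k,n}$. For $k\le n+1$ we have $\Delta_k=A_k^{X_{k+1}}-A_k^{T_{k+1,n}}$, so the mean value theorem gives $L_k\Delta_{k+1}\le\Delta_k\le L_kX_k\Delta_{k+1}$. As $\Delta_{n+2}=X_{n+2}\ge1$, it follows that
\begin{equation}\label{eq:mvt}
\Pi_n\le T-T_n\le\Pi_nQ_n,\qquad\text{where }Q_n=\prod_{k=1}^{n+2}X_k.
\end{equation}

Take $c=i+3$ and write $M=M_n$. Since $e_j\ge2^j$ and $M_n/\log n\to\infty$, we have $n+2\le e_{M-c-1}$ for large $n$. By \eqref{eq:small},
\[
\log Q_n\le(n+2)e_{M-c-1}\le e_{M-c},\qquad\text{so}\qquad Q_n\le e_{M-i-2}\le e_{M-3}.
\]
One factor of $\Pi_n$ is less than $1/e_{M-1}$, and every factor satisfies $L_k\le X_k$. Therefore $\Pi_n\le Q_n/e_{M-1}\le1/e_{M-2}$, and
\[
\log^{(i)}(1/\Pi_n)\ge e_{M-i-2}\ge Q_n.
\]
With \eqref{eq:mvt}, this proves the first pair of inequalities. It also gives $T-T_n\le e_{M-3}/e_{M-2}\le1/e_{M-3}$. Finally, every factor of $\Pi_n$ is at least $1/e_M$, so
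\[
\Pi_n\ge\exp(-(n+1)e_{M-1})\ge\exp(-e_M)=1/e_{M+1}.\qedhere
\]
\end{proof}

\section{Open questions}
Almost sure convergence is now decided for every i.i.d.\ sequence of positive bases, but some quantitative questions remain. For unbounded explosive laws, Theorem \ref{th:law} bounds $K_n$ only from below. Is $K_n=O(R_n)$ always true? Our proof of the upper bound uses that a single base raises the height by at most one, and this fails when $b=\infty$.

Theorem \ref{th:main} gives the tail of $\ls T$ up to constants. Does the ratio $P(T>e\star x)/\Psi(x)$ converge when $q_j$ and the tail of $H$ are regularly varying?

Finally, Lemma \ref{lem:witness} and the counting in Lemma \ref{lem:G} do not involve independence, but the estimate \eqref{eq:shift} that makes the two bounds match does. Is there a comparably simple criterion for general stationary ergodic bases?

\end{document}
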